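\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\Q{\mathcal Q}
\def\B{\mathcal B}
\def\Hom{\operatorname{Hom}}
\def\sig{\operatorname{sig}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\begin{document}

\title[Operator norm stability of Artin groups]{Operator norm stability of Artin groups\\ and virtual first homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an Artin group is matricially stable if and only if it is free. In particular, the braid groups on three or more strands are unstable, although their rational cohomology vanishes above degree one. The proof rests on an obstruction which involves only commutation relations and the first homology of a subgroup of finite index. It also applies to Coxeter groups, knot groups and direct products.
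\end{abstract}

\maketitle

\section*{Introduction}

The following question goes back to Halmos's problems on almost commuting matrices \cite{Ha} and to the work of Kazhdan \cite{Ka}.

\begin{enumerate}
\item[{\bf(S)}]
Let $G$ be a finitely presented group. If unitary matrices satisfy the relations of $G$ up to a small error in the operator norm, are they close to unitary matrices which satisfy these relations exactly, uniformly in the size of the matrices?
\end{enumerate}
Groups for which the answer is positive are called \emph{matricially stable}. Free groups obviously have this property, and Voiculescu \cite{V} showed that $\Z^2$ does not.

Eilers, Shulman and S{\o}rensen \cite{ESS} began the study of {\bf(S)} for the classical families of groups. They proved that finitely generated virtually free groups are matricially stable, that twelve of the seventeen wallpaper groups are, and that virtually abelian groups of rank at least three are not. The main general source of negative answers is cohomology. By a theorem of Dadarlat \cite{Dad}, a matricially stable group from a large class, which contains the linear groups, has $H^{2k}(G;\mathbb Q)=0$ for all $k\ge1$. Related results are in \cite{BLSW,Gl}. In the opposite direction, Willett \cite{W} showed that for several classes of low-dimensional groups an approximate representation with trivial $K$-theoretic invariants can be corrected after a genuine representation is added to it.

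These results do not decide {\bf(S)} for braid groups or knot groups, which have the rational cohomology of a circle. Such groups often have unstable subgroups of finite index, but this alone proves nothing: the Klein bottle group contains $\Z^2$ with index two and is matricially stable \cite{ESS}. As far as we know, {\bf(S)} was open already for the braid relation $UVU=VUV$.

Our main result, Theorem \ref{t:main}, is an obstruction which does pass from a subgroup of finite index to the whole group. It yields
\begin{enumerate}
\item[--] the answer to {\bf(S)} for every Artin group (Corollary \ref{c:artin});
\item[--] the answer for every direct product of two free products of finite groups, which covers two almost commuting families of projective measurements (Corollary \ref{c:products});
\item[--] a negative answer for all Coxeter groups and finitely generated virtually special groups containing $F_2\times\Z$ or $\Z^3$, and for the groups of all torus, cable and composite knots (Corollaries \ref{c:rfrs} and \ref{c:knots}).
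\end{enumerate}
For the version of {\bf(S)} in which matrix algebras are replaced by arbitrary $C^*$-algebras, we obtain the answer for all knot groups. We do not settle {\bf(S)} itself for hyperbolic knots.

The closest earlier results are those of \cite{ESS} on virtually abelian groups, which Theorem \ref{t:main} extends. The analytic ingredients are classical. Davidson \cite{Dav} found that a Hermitian matrix almost commuting with a normal one need not be near a commuting pair. The signature argument is due to Choi \cite{Ch}, and its form for spin matrices can be found in \cite{HL}. What we add is a way of placing these examples inside approximate representations of a group.

\section{Notation and results}

\subsection{Main theorem}
Let $G$ be a countable group, and let $\B_n$ be unital $C^*$-algebras with unitary groups $U(\B_n)$. A sequence of maps $\varphi_n\colon G\to U(\B_n)$ is an \emph{asymptotic representation} if
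$$
\|\varphi_n(gg')-\varphi_n(g)\varphi_n(g')\|\to0\quad\text{for all }g,g'\in G.
$$
We call it \emph{correctable} if there are homomorphisms $\pi_n\colon G\to U(\B_n)$ with $\|\varphi_n(g)-\pi_n(g)\|\to0$ for all $g\in G$. The group $G$ is
\begin{itemize}
\item \emph{matricially stable} if all its asymptotic representations in matrix algebras are correctable;
\item \emph{weakly $C^*$-stable} if all its asymptotic representations are correctable.
\end{itemize}
Elements of a group $H$ will be called \emph{independent in $H$} if their images in $H_1(H;\R)=(H/[H,H])\otimes\R$ are linearly independent.

\begin{theorem}\label{t:main}
Let $H$ be a subgroup of finite index in a countable group $G$.
\begin{enumerate}
\item[\rm(a)]
Suppose that $a,b,z\in H$ are independent in $H$ and that $z$ commutes with $a$ and $b$. Then $G$ is not matricially stable. More precisely, there are an integer $m$, a constant $c>0$ and maps $\varphi_n\colon G\to U(mn)$ such that
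\begin{equation}\label{defect}
\|\varphi_n(gg')-\varphi_n(g)\varphi_n(g')\|\le C_{g,g'}\,n^{-1}
\end{equation}
and, for all sufficiently large $n$,
\begin{equation}\label{far}
\|\varphi_n(a)-A\|+\|\varphi_n(b)-B\|+\|\varphi_n(z)-Z\|\ge c
\end{equation}
whenever $A,B,Z\in U(mn)$ and $Z$ commutes with $A$ and $B$.
\item[\rm(b)]
Suppose that two commuting elements $a,b\in H$ are independent in $H$. Then $G$ is not weakly $C^*$-stable.
\end{enumerate}
\end{theorem}

Let $S$ be a finite set, and let $m_{st}=m_{ts}\in\{2,3,\ldots,\infty\}$ be given for distinct $s,t\in S$. The corresponding \emph{Artin group} has generators $x_s$, $s\in S$, and one relation $x_sx_tx_s\cdots=x_tx_sx_t\cdots$, with $m_{st}$ letters on each side, for each pair with $m_{st}<\infty$.

\begin{cor}\label{c:artin}
An Artin group is matricially stable if and only if it is free. In particular, the braid group on $k$ strands is not matricially stable for any $k\ge3$.
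\end{cor}

\begin{cor}\label{c:products}
Let each of $G_1,G_2$ be a free product of finitely many, and at least two, nontrivial finite groups. Then $G_1\times G_2$ is matricially stable if and only if $G_1\cong G_2\cong\Z_2*\Z_2$.
\end{cor}

A unitary representation of $\Z_{d_1}*\cdots*\Z_{d_k}$ is a family of $k$ projective measurements with $d_1,\ldots,d_k$ outcomes. Consider two parties, each having at least two measurements with at least two outcomes. By Corollary \ref{c:products}, their almost commuting measurements can always be rounded to commuting ones on the same finite-dimensional space precisely when each party has two binary measurements.

Following Agol \cite{Ag}, a group $\Gamma$ is called \emph{RFRS} if it has a chain $\Gamma=\Gamma_0\supset\Gamma_1\supset\cdots$ of normal subgroups of finite index with trivial intersection, such that $\Gamma_{i+1}$ contains the kernel of $\Gamma_i\to H_1(\Gamma_i;\R)$ for each $i$. This property passes to subgroups. Right-angled Artin groups are virtually RFRS \cite{Ag}. Hence so are the groups which virtually embed in them, and in particular all finitely generated Coxeter groups \cite{HW}.

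\begin{cor}\label{c:rfrs}
Let $G$ be a finitely generated virtually RFRS group. If $G$ contains $F_2\times\Z$ or $\Z^3$ then it is not matricially stable. If $G$ contains $\Z^2$ then it is not weakly $C^*$-stable.
\end{cor}

\begin{cor}\label{c:knots}
The group of a knot in $S^3$ is weakly $C^*$-stable if and only if the knot is trivial. The groups of nontrivial torus knots, of cable knots and of composite knots are not matricially stable.
\end{cor}

\begin{remark}
The Klein bottle group $K$ shows that two independent commuting elements are not enough in (a). It is not enough, either, that $z$ commutes with only one of $a,b$. Indeed, $K*\Z$ is matricially stable, being a free product of such groups. The preimage of $\Z^2\times\Z$ under $K*\Z\to K\times\Z$ has index two and contains three independent elements, two of which commute.
\end{remark}

\begin{remark}
The maps $\varphi_n$ in (a) are homotopic to genuine representations through maps satisfying \eqref{defect}; see Remark \ref{r:homotopy}. Thus winding numbers and other homotopy invariants of approximate representations of $G$ do not detect them.
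\end{remark}

\subsection{Notation}
\begin{itemize}
\item $\Omega_r$ is the closed unit ball of $\R^r$, with coordinates $y_1,\ldots,y_r$.
\item $\T$ is the unit circle, and $e^{iv}=(e^{iv_1},\ldots,e^{iv_r})\in\T^r$ for $v\in\R^r$.
\item $M_n$ is the algebra of complex $n\times n$ matrices, and $E_{jk}$ are the matrix units.
\item $\sig D$ is the number of positive eigenvalues of a Hermitian matrix $D$ minus the number of its negative eigenvalues.
\item $\Q=\prod_n\B_n/\bigoplus_n\B_n$ is the algebra of bounded sequences modulo those tending to zero in norm. The class of $(X_n)$ is denoted by $[X_n]$.
\item $C^*(\Gamma)$ is the full $C^*$-algebra of a group $\Gamma$, and $F_2$ is the free group of rank two.
\end{itemize}

\subsection{Plan of proof}
Section \ref{s:models} describes two standard families of almost commuting self-adjoint operators, which play the role of coordinates on $\Omega_3$ and $\Omega_2$.

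In Section \ref{s:induced} we substitute these operators for the coordinates on a ball of characters of $H$ and induce the result to $G$. Induction brings in all the $G$-conjugates of the ball, and their indices might cancel. We prevent this by taking a small ball in general position. On the given elements of $H$, every conjugate then either agrees with the original ball pointwise or has disjoint joint spectrum.

In Section \ref{s:proofs} we show that conjugates of the first kind all contribute the same nonzero index, while the others contribute nothing. The index vanishes for any operators satisfying the commutation relations exactly. Hence no information about the genuine representations of $G$ is needed.

\section{Two almost commuting families}\label{s:models}

\begin{lemma}\label{l:sig}
Let $h,w\in M_n$, $h=h^*$ and $hw=wh$. Then
$$
\sig\begin{pmatrix}h&w^*\\w&-h\end{pmatrix}=0.
$$
\end{lemma}

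\begin{proof}
Each eigenspace of $h$ is invariant under $w$ and $w^*$, so we may assume that $h=\lambda I$. Write $w=U\Sigma V^*$ with unitary $U,V$ and a nonnegative diagonal $\Sigma$. Conjugation by $V\oplus U$ turns our matrix into $\left(\begin{smallmatrix}\lambda I&\Sigma\\ \Sigma&-\lambda I\end{smallmatrix}\right)$. This is a direct sum of Hermitian $2\times2$ matrices of trace zero.
\end{proof}

\begin{lemma}\label{l:spin}
For each $n\ge2$ there are Hermitian $Y_1,Y_2,Y_3\in M_n$ such that
\begin{enumerate}
\item[\rm(s$_1$)] $Y_1^2+Y_2^2+Y_3^2=I$ and $\|[Y_k,Y_l]\|\le2/n$;
\item[\rm(s$_2$)] the matrix
$$
P_n=\begin{pmatrix}Y_3&Y_1-iY_2\\Y_1+iY_2&-Y_3\end{pmatrix}
$$
is invertible, $\|P_n^{-1}\|\le\sqrt3$ and $\sig P_n=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\ell=(n-1)/2$. The irreducible $n$-dimensional representation of $\mathfrak{su}(2)$ gives Hermitian matrices $S_1,S_2,S_3$ of norm $\ell$ which satisfy $\sum_kS_k^2=\ell(\ell+1)I$, the relation $[S_1,S_2]=iS_3$ and its cyclic permutations. For $Y_k=(\ell(\ell+1))^{-1/2}S_k$ the commutators have norm at most $(\ell+1)^{-1}$, which gives (s$_1$).

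Let $R=(\ell(\ell+1))^{1/2}P_n$. The commutation relations imply $R^2=\ell(\ell+1)I-R$, so each eigenvalue of $R$ equals $\ell$ or $-\ell-1$. Since $R$ has size $2n$ and trace zero, the multiplicities are $n+1$ and $n-1$ respectively. Finally, $\|P_n^{-1}\|^2=(\ell+1)/\ell\le3$.
\end{proof}

\begin{lemma}\label{l:shift}
For each $n\ge2$ there are self-adjoint operators $Y_1,Y_2$ on $\ell^2$ such that $\|[Y_1,Y_2]\|\le2/n$ and $T_n=Y_1+iY_2$ is a contraction which differs from the unilateral shift by an operator of finite rank.
\end{lemma}

\begin{proof}
Let $T_ne_k=\min\{1,k/n\}^{1/2}e_{k+1}$, $k\ge1$. Then $2i[Y_1,Y_2]=[T_n^*,T_n]$ is diagonal, with entries $1/n$ or $0$.
\end{proof}

From now on $r$ is $3$ or $2$. For $r=3$ we put $\B_n=M_n$ and denote the matrices of Lemma \ref{l:spin} by $Y_k^{(n)}$. For $r=2$ we let $\B_n$ be the algebra of bounded operators on $\ell^2$ and take $Y_k^{(n)}$ from Lemma \ref{l:shift}. In both cases the classes $[Y_k^{(n)}]$ are commuting self-adjoint elements of $\Q$ with joint spectrum in $\Omega_r$. The functional calculus gives a unital $*$-homomorphism
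\begin{equation}\label{kappa}
\kappa\colon C(\Omega_r)\to\Q,\qquad \kappa(y_k)=[Y_k^{(n)}].
\end{equation}

\section{Induced asymptotic representations}\label{s:induced}

In this section $N$ is a normal subgroup of $G$ of finite index $m$, and $t_1,\ldots,t_r\in N$ are independent in $N$. Choose $\xi_1,\ldots,\xi_r\in\Hom(N,\R)$ with $\xi_k(t_l)=\delta_{kl}$, and coset representatives $g_1=1,g_2,\ldots,g_m$. Define linear maps $L_j\colon\Hom(N,\R)\to\R^r$ by
$$
L_j\xi=\bigl(\xi(g_j^{-1}t_1g_j),\ldots,\xi(g_j^{-1}t_rg_j)\bigr),
$$
and put $J=\{j:L_j=L_1\}$. Note that $1\in J$. Given $\xi_0\in\Hom(N,\R)$ and $\eta>0$, consider the maps
$$
\omega_j\colon\Omega_r\to\T^r,\qquad
\omega_j(y)=\exp\Bigl(iL_j\Bigl(\xi_0+\eta\sum_{k=1}^ry_k\xi_k\Bigr)\Bigr).
$$

\begin{lemma}\label{l:separation}
One can choose $\xi_0$ and $\eta\in(0,\pi)$ so that
\begin{enumerate}
\item[\rm(g$_1$)] $\omega_j(y)=e^{i(\theta+\eta y)}$ for all $j\in J$, where $\theta=L_1\xi_0$;
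\item[\rm(g$_2$)] $\omega_j(\Omega_r)\cap\omega_1(\Omega_r)=\varnothing$ for all $j\notin J$.
\end{enumerate}
For such a choice there is a function $f\in C(\T^r)$ with
\begin{equation}\label{f}
f(\omega_j(y))=\begin{cases}y_1+iy_2,&j\in J,\\ 1,&j\notin J,\end{cases}
\qquad y\in\Omega_r.
\end{equation}
\end{lemma}

\begin{proof}
Property (g$_1$) holds for every choice, because $L_1\xi_k$ is the $k$th standard basis vector.

A real vector space is not a finite union of proper subspaces. Hence there is $\xi_0$ with $(L_j-L_1)\xi_0\ne0$ for all $j\notin J$. After rescaling $\xi_0$, these vectors have length less than $2\pi$, so that $\omega_j(0)\ne\omega_1(0)$ for $j\notin J$. The diameters of the sets $\omega_j(\Omega_r)$ tend to zero with $\eta$, and (g$_2$) follows for small $\eta$.

Since $\eta<\pi$, the map $\omega_1$ is a homeomorphism onto its image. By (g$_1$) and (g$_2$), formula \eqref{f} defines a continuous function on the compact set $\bigcup_j\omega_j(\Omega_r)$. It extends to $\T^r$ by Tietze's theorem.
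\end{proof}

Fix $\xi_0$, $\eta$ and $f$ as in the lemma. For $u\in N$ put
$$
X_n(u)=\xi_0(u)I+\eta\sum_{k=1}^r\xi_k(u)\,Y_k^{(n)}.
$$
These elements of $\B_n$ are self-adjoint, and
\begin{equation}\label{X}
X_n(uv)=X_n(u)+X_n(v),\qquad \|[X_n(u),X_n(v)]\|\le C_{u,v}\,n^{-1}.
\end{equation}
For $g\in G$ write $gg_j=g_{g\cdot j}\,\gamma(g,j)$ with $\gamma(g,j)\in N$. This defines an action of $G$ on $\{1,\ldots,m\}$, and
\begin{equation}\label{cocycle}
\gamma(gg',j)=\gamma(g,g'\cdot j)\,\gamma(g',j).
\end{equation}
Define unitaries
\begin{equation}\label{phi}
\varphi_n(g)=\sum_{j=1}^mE_{g\cdot j,\,j}\otimes\exp\bigl(iX_n(\gamma(g,j))\bigr)\ \in\ M_m\otimes\B_n.
\end{equation}

\begin{lemma}\label{l:induced}
The maps \eqref{phi} satisfy \eqref{defect}. The unital $*$-homomorphism
$$
\Psi\colon C(\T^r)\to M_m\otimes\Q,\qquad
\Psi(F)=\sum_{j=1}^mE_{jj}\otimes\kappa(F\circ\omega_j),
$$
sends the $k$th coordinate function to $[\varphi_n(t_k)]$.
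\end{lemma}

\begin{proof}
For bounded self-adjoint $X,X'$ one has the standard estimate
$$
\|e^{iX}e^{iX'}-e^{i(X+X')}\|\le\tfrac12\|[X,X']\|.
$$
The operators $\varphi_n(g)\varphi_n(g')$ and $\varphi_n(gg')$ are block permutation matrices with the same underlying permutation. By \eqref{X} and \eqref{cocycle}, their corresponding blocks are of the form $e^{iX_n(u)}e^{iX_n(v)}$ and $e^{i(X_n(u)+X_n(v))}$, where $u,v$ do not depend on $n$. This proves \eqref{defect}.

Since $N$ is normal, $t_k\cdot j=j$ and $\gamma(t_k,j)=g_j^{-1}t_kg_j$. Thus $\varphi_n(t_k)$ is block diagonal. By \eqref{kappa}, the class of its $j$th block is the image under $\kappa$ of the $k$th component of $\omega_j$.
\end{proof}

\begin{remark}\label{r:homotopy}
Replacing $Y_k^{(n)}$ by $sY_k^{(n)}$ with $0\le s\le1$ preserves \eqref{X}, and hence \eqref{defect}. For $s=0$ formula \eqref{phi} gives a multiple of the representation induced from the character $e^{i\xi_0}$.
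\end{remark}

\section{Proofs of Theorem \ref{t:main} and its corollaries}\label{s:proofs}

We shall use the following observation several times. Let $H'\subset H$ be a subgroup of finite index. If some elements are independent in $H$, then any nonzero powers of them lying in $H'$ are independent in $H'$. This is seen by applying the map $H_1(H';\R)\to H_1(H;\R)$.

In the next two subsections $N$ is the intersection of all conjugates of $H$, and $m=[G:N]$. Thus $g^m\in N$ for all $g\in G$.

\subsection{Proof of Theorem \ref{t:main}(a)}
Apply Section \ref{s:induced} with $r=3$ and $(t_1,t_2,t_3)=(a^m,b^m,z^m)$. Lemma \ref{l:induced} gives \eqref{defect}.

Suppose that no constant $c>0$ has the stated property. Then, for $n$ in an infinite set, there are unitaries $A_n,B_n,Z_n$ such that $Z_n$ commutes with $A_n$ and $B_n$ and the left hand side of \eqref{far} tends to zero. We restrict all sequences, including those in the definition of $\Q$, to this set.

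Let $\Lambda=F_2\times\Z$, where $u_1,u_2$ are free generators of $F_2$ and $u_3$ generates $\Z$. Define representations $\pi_n\colon C^*(\Lambda)\to M_{mn}$ by
$$
\pi_n(u_1)=A_n^m,\qquad \pi_n(u_2)=B_n^m,\qquad \pi_n(u_3)=Z_n^m.
$$
In view of \eqref{defect}, $\|\pi_n(u_k)-\varphi_n(t_k)\|\to0$. Let $q\colon C^*(\Lambda)\to C(\T^3)$ be the surjective $*$-homomorphism taking $u_k$ to the $k$th coordinate function. Then
\begin{equation}\label{agree}
[\pi_n(x)]=\Psi(q(x))\quad\text{for all }x\in C^*(\Lambda),
\end{equation}
since both sides are $*$-homomorphisms and, by Lemma \ref{l:induced}, they agree on $u_1,u_2,u_3$.

Choose $w\in C^*(\Lambda)$ with $q(w)=f$. Since $\eta<\pi$, there is a real function $\chi\in C(\T)$ with $\chi(e^{i(\theta_3+\eta s)})=s$ for $|s|\le1$. The element $h=\chi(u_3)$ is self-adjoint and central in $C^*(\Lambda)$. Therefore Lemma \ref{l:sig} applies to
$$
D_n=\begin{pmatrix}\pi_n(h)&\pi_n(w)^*\\ \pi_n(w)&-\pi_n(h)\end{pmatrix}
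$$
and gives $\sig D_n=0$.

We now compute this signature from \eqref{agree}. For $j\in J$ we have $q(h)\circ\omega_j=y_3$ and $q(w)\circ\omega_j=y_1+iy_2$. For $j\notin J$ we have $q(w)\circ\omega_j=1$, and we choose Hermitian matrices $K_{n,j}\in M_n$ with $[K_{n,j}]=\kappa(q(h)\circ\omega_j)$. After a permutation of the coordinates, \eqref{agree} shows that $\|D_n-D_n'\|\to0$, where
$$
D_n'=\bigoplus_{j\in J}P_n\ \oplus\ \bigoplus_{j\notin J}\begin{pmatrix}K_{n,j}&I\\ I&-K_{n,j}\end{pmatrix}.
$$
A summand with $j\notin J$ has eigenvalues $\pm(1+\lambda^2)^{1/2}$, where $\lambda$ runs through the eigenvalues of $K_{n,j}$. Together with (s$_2$), this gives
$$
\|(D_n')^{-1}\|\le\sqrt3\quad\text{and}\quad \sig D_n'=2|J|.
$$
Once $\|D_n-D_n'\|<1/\sqrt3$, the segment joining $D_n$ and $D_n'$ consists of invertible Hermitian matrices. Hence $\sig D_n=2|J|>0$, a contradiction.

This proves \eqref{far}. The images of $a,b,z$ under any representation of $G$ form an admissible triple $A,B,Z$, so $(\varphi_n)$ is not correctable. \qed

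\subsection{Proof of Theorem \ref{t:main}(b)}
Apply Section \ref{s:induced} with $r=2$ and $(t_1,t_2)=(a^m,b^m)$. Suppose that representations $\pi_n$ of $G$ on $\C^m\otimes\ell^2$ correct the maps \eqref{phi}. The unitaries $\pi_n(t_1)$ and $\pi_n(t_2)$ commute, so the operators
$$
W_n=f\bigl(\pi_n(t_1),\pi_n(t_2)\bigr)
$$
are well defined and normal. By Lemma \ref{l:induced}, $[W_n]=\Psi(f)$. In view of \eqref{f}, this means that $\|W_n-W_n'\|\to0$, where
$$
W_n'=\bigoplus_{j\in J}T_n\ \oplus\ \bigoplus_{j\notin J}I.
$$
By Lemma \ref{l:shift}, $W_n'$ is unitary modulo the compact operators and has Fredholm index $-|J|$. Every operator at distance less than $1$ from it is Fredholm with the same index. This is impossible for $W_n$, because a normal Fredholm operator has index zero. \qed

\subsection{Proof of Corollary \ref{c:artin}}
A free group is matricially stable: one keeps the values of $\varphi_n$ on free generators. Let $G$ be an Artin group which is not free. Then some $m_{st}$ is finite.

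Suppose first that every finite label equals $2$, and fix $s,t$ with $m_{st}=2$. Sending all other generators to $1$ defines a homomorphism $G\to\Z^2$ which takes $x_s,x_t$ to the standard basis. By \cite{V}, there are pairs of unitary matrices whose commutators tend to zero and which stay a fixed distance away from commuting pairs of unitaries. They give an asymptotic representation of $\Z^2$. Its pullback to $G$ is not correctable, since $x_s$ and $x_t$ commute in $G$.

Now suppose that $3\le d:=m_{s_0t_0}<\infty$ for some $s_0,t_0$. Let $W$ be the Coxeter group with the same labels and generating set $S$. It is a finitely generated linear group, hence residually finite, and $s_0,t_0$ generate a dihedral subgroup of order $2d$. Choose a finite quotient $F$ of $W$ into which this subgroup embeds. We keep the same letters for the images of elements of $W$ in $F$.

Let $V$ be the free abelian group with basis $e_p$, $p\in F$, on which $F$ acts by $p'\cdot e_p=e_{p'pp'^{-1}}$. We claim that
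$$
\tau(x_s)=(e_s,s),\qquad s\in S,
$$
defines a homomorphism $\tau\colon G\to V\rtimes F$. Indeed, the alternating product $(e_s,s)(e_t,t)(e_s,s)\cdots$ of $l$ factors has first component
\begin{equation}\label{alternating}
\sum_{k=0}^{l-1}e_{(st)^ks}.
\end{equation}
If $l=m_{st}<\infty$ then $(ts)^kt=(st)^{l-1-k}s$, so \eqref{alternating} does not change when $s$ and $t$ are interchanged. The second components agree by the relations of $W$. This proves the claim.

Let $H=\tau^{-1}(V)$, a subgroup of finite index in $G$. It contains
$$
a=x_{s_0}^2,\qquad b=x_{t_0}^2,\qquad z=(x_{s_0}x_{t_0})^d.
$$
Here $z=\Delta^2$, where $\Delta$ is the common value of the two alternating words of length $d$ in $x_{s_0},x_{t_0}$. Conjugation by $\Delta$ fixes these two generators if $d$ is even and interchanges them if $d$ is odd. Hence $z$ commutes with $a$ and $b$. By \eqref{alternating},
$$
\tau(a)=2e_{s_0},\qquad \tau(b)=2e_{t_0},\qquad \tau(z)=2\sum_{k=0}^{d-1}e_{(s_0t_0)^ks_0}.
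$$
The last sum involves $d\ge3$ distinct basis vectors, so these three elements of $V$ are linearly independent. Therefore $a,b,z$ are independent in $H$, and Theorem \ref{t:main}(a) applies. \qed

\subsection{Proof of Corollary \ref{c:products}}
The group $(\Z_2*\Z_2)^2$ is the wallpaper group $pmm$, which is matricially stable by \cite{ESS}. In the remaining cases we may assume that $G_1\not\cong\Z_2*\Z_2$. Each $G_i$ is infinite and has a free subgroup $H_i$ of finite index. Since $G_1$ is not virtually cyclic, $H_1$ has rank at least two. Let $a,b$ be two elements of a basis of $H_1$, and let $z$ be an element of a basis of $H_2$. Theorem \ref{t:main}(a) applies with $H=H_1\times H_2$. \qed

\subsection{Proof of Corollary \ref{c:rfrs}}
Let $\Gamma\subset G$ be an RFRS subgroup of finite index. If $g\in G$ has infinite order then some power of $g$ is a nontrivial element of $\Gamma$, and this power lies in $\Gamma_i\setminus\Gamma_{i+1}$ for some $i$. Consequently,
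\begin{enumerate}
\item[$(*)$] every element of infinite order has a power with nonzero image in $H_1(H';\R)$ for some subgroup $H'\subset G$ of finite index.
\end{enumerate}

Let $E\subset G$ be a free abelian subgroup of finite rank. Choose a subgroup $H\subset G$ of finite index for which the kernel of $E\cap H\to H_1(H;\R)$ has the least possible rank. Suppose that this kernel contains $g\ne1$, and take $H'$ as in $(*)$. The kernel corresponding to $H\cap H'$ is contained in the previous one and contains no nonzero power of $g$. So it has smaller rank, which is impossible. Thus $E\cap H$ embeds in $H_1(H;\R)$, and a basis of $E\cap H$ is independent in $H$. Theorem \ref{t:main} now gives the assertions about $\Z^2$ and $\Z^3$.

Let $G$ contain $\langle x,y\rangle\times\langle z\rangle\cong F_2\times\Z$. By the previous paragraph with $E=\langle x,z\rangle$, there are a subgroup $H$ of finite index and $k\ge1$ such that $x^k,y^k,z^k\in H$ and $x^k,z^k$ are independent in $H$. The element $b=x^ky^kx^{-k}y^{-k}$ has infinite order, commutes with $z$ and vanishes in $H_1(H;\R)$. Take $H'$ as in $(*)$ for $b$, and choose $l\ge1$ with $x^{kl},b^l,z^{kl}\in H\cap H'$.

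These three elements are independent in $H\cap H'$. Indeed, given a linear relation between their classes, its image in $H_1(H;\R)$ shows that the coefficients of $x^{kl}$ and $z^{kl}$ vanish. Its image in $H_1(H';\R)$ then shows that the coefficient of $b^l$ vanishes. It remains to apply Theorem \ref{t:main}(a). \qed

\subsection{Proof of Corollary \ref{c:knots}}
We use the following consequence of the work of Agol, Wise, Liu and Przytycki--Wise; see \cite{AFW}. If a compact orientable irreducible $3$-manifold has nonempty toroidal boundary, then its fundamental group is virtually special, and hence virtually RFRS. Thus Corollary \ref{c:rfrs} applies to every knot group.

The group of the trivial knot is $\Z$, which is weakly $C^*$-stable. For a nontrivial knot the peripheral subgroup is $\Z^2$. The exterior of a nontrivial torus knot, a cable knot or a composite knot contains a $\pi_1$-injective Seifert fibred piece with boundary whose base orbifold is hyperbolic. This piece is the exterior itself, a cable space or a composing space respectively. Its fundamental group is virtually the product of a nonabelian free group and $\Z$, so the knot group contains $F_2\times\Z$. \qed

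\begin{thebibliography}{99}

\bibitem{Ag} I. Agol, \emph{Criteria for virtual fibering}, J. Topol. {\bf1} (2008), 269--284.

\bibitem{AFW} M. Aschenbrenner, S. Friedl and H. Wilton, \emph{$3$-Manifold Groups}, EMS Series of Lectures in Mathematics, European Mathematical Society, Z\"urich, 2015.

\bibitem{BLSW} U. Bader, A. Lubotzky, R. Sauer and S. Weinberger, \emph{Stability and instability of lattices in semisimple groups}, J. Anal. Math. {\bf151} (2023), 1--23.

\bibitem{Ch} M.-D. Choi, \emph{Almost commuting matrices need not be nearly commuting}, Proc. Amer. Math. Soc. {\bf102} (1988), 529--533.

\bibitem{Dad} M. Dadarlat, \emph{Obstructions to matricial stability of discrete groups and almost flat K-theory}, Adv. Math. {\bf384} (2021), 107722.

\bibitem{Dav} K. R. Davidson, \emph{Almost commuting Hermitian matrices}, Math. Scand. {\bf56} (1985), 222--240.

\bibitem{ESS} S. Eilers, T. Shulman and A. P. W. S{\o}rensen, \emph{$C^*$-stability of discrete groups}, Adv. Math. {\bf373} (2020), 107324.

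\bibitem{Gl} F. Glebe, \emph{A constructive proof that many groups with non-torsion $2$-cohomology are not matricially stable}, arXiv preprint, 2022.

\bibitem{HW} F. Haglund and D. T. Wise, \emph{Coxeter groups are virtually special}, Adv. Math. {\bf224} (2010), 1890--1903.

\bibitem{Ha} P. R. Halmos, \emph{Some unsolved problems of unknown depth about operators on Hilbert space}, Proc. Roy. Soc. Edinburgh Sect. A {\bf76} (1976/77), 67--76.

\bibitem{HL} M. B. Hastings and T. A. Loring, \emph{Almost commuting matrices, localized Wannier functions, and the quantum Hall effect}, J. Math. Phys. {\bf51} (2010), 015214.

\bibitem{Ka} D. Kazhdan, \emph{On $\varepsilon$-representations}, Israel J. Math. {\bf43} (1982), 315--323.

\bibitem{V} D. Voiculescu, \emph{Asymptotically commuting finite rank unitary operators without commuting approximants}, Acta Sci. Math. (Szeged) {\bf45} (1983), 429--431.

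\bibitem{W} R. Willett, \emph{Conditional representation stability, classification of $*$-homomorphisms, and relative eta invariants}, arXiv preprint, 2024.

\end{thebibliography}

\end{document}
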